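\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\lg{\langle}
\def\rg{\rangle}
\def\pa{\partial}
\def\la{\lambda}
\def\ep{\epsilon}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\RR{\mathbf R_b(h)}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\title[Subelliptic waves with rough damping]{Sharp resolvent estimates for Baouendi-Grushin and contact waves with rough damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study damped waves for the Baouendi-Grushin operator on $\T^2$ and for sub-Laplacians on compact contact manifolds. Under the elliptic and subelliptic geometric control conditions, a damping that is $\alpha$-H\"older along the vertical (Reeb) flow gives the decay rate $t^{-1}$ if $\alpha\ge\frac12$, and $t^{-\frac{2+\alpha}{3-\alpha}}$ if $0\le\alpha<\frac12$. Each of these rates is optimal, on the torus and on every contact three-manifold. We also obtain the rate $t^{-1}$ on quotients of H-type groups. This answers a question of Arnaiz and Sun, who treated very regular dampings on the torus. For dampings vanishing to order $\nu$ at a horizontal strip or line, we extend their sharp rates from $\nu>4$ and $\nu\ge6$ to all $\nu\geq0$ and $\nu>0$, respectively.

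The upper bounds rest on a contact vector field used as a multiplier and on a nonlinear interpolation inequality. The lower bounds below the exponent $\frac12$ come from dampings that act as Bragg mirrors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Waves driven by a subelliptic operator travel very slowly in the degenerate directions. They are not observable in the usual sense \cite{Le}, and the general decay theorem for analytic operators is only logarithmic \cite{LL}. In step two one can do better. Where Schr\"odinger observability is known \cite{BS,FL,LS}, it yields the rate $t^{-1/2}$ by \cite[Thm. 2.3]{AL}.

Sharp rates were found by Arnaiz and Sun \cite{AS} for the Baouendi-Grushin operator on the torus. They obtained $t^{-1}$ under two geometric control conditions, and they computed the rates for model dampings vanishing on a strip or on a line. Their proofs use two-microlocal measures and normal forms, and assume that the damping has many bounded derivatives and satisfies
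\begin{equation}\label{BH}
|\nabla b|\le Cb^{1-\sigma},\qquad |\nabla^2b|\le Cb^{1-2\sigma}
\end{equation}
with $\sigma$ small. They asked for the sharp rate on contact three-manifolds and on quotients of H-type groups.

We answer this question and determine how much regularity is needed. Half a derivative in one direction suffices for the rate $t^{-1}$. With less, that rate fails in general, and we find the exact loss.

\subsection{Setup}
Let $M$ be a closed connected manifold with a smooth positive density, $L$ a second order operator on $M$, and $Z$ a divergence-free real vector field with flow $\phi_s$. We make the following assumption.

\smallskip\noindent
\textbf{(H)} Near each point there are smooth real vector fields $X_1,\dots,X_{2d}$ and a constant real matrix $J=-J^T$ with $J^2=-I$ such that $L=\sum X_j^*X_j$, the fields $X_j$ and $Z$ span $TM$, and
\[
[Z,X_j]\quad\text{and}\quad[X_i,X_j]-J_{ij}Z\quad\text{are horizontal.}
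\]
Here \emph{horizontal} means a combination of the $X_j$ with smooth coefficients. Let $p$ be the principal symbol of $L$, and $\Sigma\subset M$ the closed set where $L$ is not elliptic.

\begin{ex}[The Grushin torus]
As in \cite{AS}, let $L=-\pa_x^2-V(x)\pa_y^2$ on $\T^2=\R^2/(2\pi\Z)^2$, where $V$ is smooth, positive for $x\neq0$, and $V=x^2+O(x^3)$. Locally $V=W^2$ with $W$ smooth, and $W'(0)=1$. Then (H) holds with $X_1=\pa_x$, $X_2=W\pa_y$, $Z=\pa_y$, because $(W'-1)/W$ is smooth. Here $\Sigma=\{x=0\}$.
\end{ex}

\begin{ex}[Contact manifolds]
Consider any smooth metric on a co-oriented contact distribution $\ker\vartheta$ in dimension three. Normalize $\vartheta$ so that $|d\vartheta(X_1,X_2)|=1$ on orthonormal frames. Then (H) holds for the Reeb field $Z$ and the sub-Laplacian of the volume $|\vartheta\wedge d\vartheta|$, and $\Sigma=M$. Contact metric manifolds of any odd dimension satisfy (H) as well.
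\end{ex}

A \emph{damping} is a bounded Borel function $b\geq0$. We consider
\begin{equation}\label{wave}
\pa_t^2u+Lu+b\,\pa_tu=0,\qquad E[u]=\tfrac12\big(\|\pa_tu\|^2+\lg Lu,u\rg\big),
\end{equation}
and we set $\RR=\|(h^2L-1\pm ihb)^{-1}\|_{\mathcal L(L^2)}\in(0,\infty]$. By complex conjugation the sign is irrelevant. The \emph{damping region} $\Omega$ is the union of the open sets on which $\operatorname{ess\,inf}b>0$.

\begin{definition}
For $\alpha\geq0$, a damping belongs to $\cB_\alpha$ if there is $C_b$ such that
\[
b(\phi_s(q))\le C_b\big(b(q)+|s|^\alpha\big)\qquad\text{for all }q\in M,\ s\in\R .
\]
\end{definition}

These classes decrease with $\alpha$, and $\cB_0$ contains every damping. For $0<\alpha\le1$, $\cB_\alpha$ contains the dampings in $C^{0,\alpha}(M)$. The first inequality of \eqref{BH} makes $b^\sigma$ Lipschitz, so it implies $b\in\cB_{1/\sigma}$. A damping comparable to an element of $\cB_\alpha$ is in $\cB_\alpha$, so no continuity is implied.

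Let $\mathcal N$ be the span of the eigenfunctions $\varphi$ of $L$ with $b\varphi=0$. It is finite dimensional if $\RR<\infty$ for small $h$. When $\Omega\ne\emptyset$, unique continuation gives $\mathcal N=\{0\}$ on the Grushin torus, and also for analytic structures \cite{Bo}. We call \eqref{wave} \emph{stable at rate} $t^{-\beta}$ if
\[
E[u](t)^{1/2}\le Ct^{-\beta}\|(u,\pa_tu)|_{t=0}\|_{D(L)\times D(L^{1/2})}
\]
for all data orthogonal to $\mathcal N$. The rate is \emph{optimal} if $Ct^{-\beta}$ cannot be replaced by $o(t^{-\beta})$. By \cite{BT} and \cite[Prop. 2.4]{AL}, the bound $\RR\le Ch^{-1-1/\beta}$ implies stability at rate $t^{-\beta}$. By \cite[Prop. 1.3]{BD}, the reverse bound along a sequence $h\to0$ implies optimality.

\subsection{Main results}

\subsubsection{Geometric control condition}
The following conditions are implied by their namesakes in \cite{AS}.

\begin{definition}
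A damping satisfies (EGCC) if every Hamiltonian trajectory of $p$ in $p^{-1}(1)$ passes over $\Omega$. It satisfies (SGCC) if every orbit of $\phi_s$ issued from $\Sigma$ meets $\Omega$.
\end{definition}

Our main result involves the exponent
\[
\gamma(\alpha)=\frac{\max(1-2\alpha,0)}{2+\alpha}.
\]

\begin{thm}\label{upper}
Assume \textnormal{(H)}. Let $\alpha\geq0$, and let $b\in\cB_\alpha$ satisfy \textnormal{(EGCC)} and \textnormal{(SGCC)}. Then, for small $h$,
\[
\RR\le Ch^{-2-\gamma(\alpha)}.
\]
Hence \eqref{wave} is stable at rate $t^{-1}$ if $\alpha\geq\frac12$, and at rate $t^{-\frac{2+\alpha}{3-\alpha}}$ if $\alpha<\frac12$. In particular, the rate $t^{-2/3}$ requires no regularity.
\end{thm}

None of these exponents can be improved. Below, $C^{0,0}$ means bounded.

\begin{thm}\label{lower}
Let $M$ be the Grushin torus or a contact three-manifold. Let $b_*$ be a damping that vanishes near some $q_0\in\Sigma$.
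\begin{enumerate}
\item[(a)] For $b=b_*$ we have $\RR\geq ch^{-2}$ for all small $h$.
\item[(b)] Let $0\le\alpha<\frac12$ and $b_*\in C^{0,\alpha}(M)$. There is $b\in C^{0,\alpha}(M)$ with $b\geq b_*$, equal to $b_*$ outside any prescribed neighborhood of $q_0$, such that
\[
\limsup_{h\to0}h^{2+\gamma(\alpha)}\RR>0 .
\]
\end{enumerate}
\end{thm}

There always exist smooth $b_*$ as above that satisfy both control conditions (Remark \ref{exist}), and $b$ inherits these conditions. So Theorem \ref{upper} is optimal in each class $C^{0,\alpha}$.

\begin{rem}
The H\"older exponent $\frac12$ also appears for linearized water waves, $L=|D|$, in the upper bounds of Alazard, Marzuola and Wang \cite{AMW} and of Wang and Wang \cite{WW}. This is natural, since $L$ acts like $|Z|$ on its lowest Landau level. For $\sqrt b\in C^{0,\alpha/2}$ with $\alpha<\frac12$, the commutator argument of \cite{WW} loses $h^{-(1-2\alpha)}$ in our notation. In the present setting the true exponent is smaller by the factor $2+\alpha$.
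\end{rem}

Next let $M=\Gamma\backslash G$ be a compact quotient of an H-type group. There are left-invariant fields $X_1,\dots,X_{2d}$ and central fields $Z=(Z_1,\dots,Z_\kappa)$ with $[X_i,X_j]=\sum_lJ^l_{ij}Z_l$, where $J^\zeta=\sum\zeta_lJ^l$ satisfies $(J^\zeta)^2=-|\zeta|^2I$. Let $L=-\sum X_j^2$, and let $\phi_s(q)=q\exp(s\cdot Z)$ for $s\in\R^\kappa$. Then $\cB_\alpha$ and (EGCC) are defined as before. Condition (SGCC) now means that every curve $t\mapsto\phi_{t\omega}(q)$ with $|\omega|=1$ meets $\Omega$, as in \cite{FL}.

\begin{thm}\label{Htype}
On such a quotient, let $b\in\cB_{1/2}$ satisfy \textnormal{(EGCC)} and \textnormal{(SGCC)}. Then $\RR\le Ch^{-2}$ for small $h$. If $b$ vanishes on a non-empty open set, then also $\RR\geq ch^{-2}$, and the rate $t^{-1}$ is optimal.
\end{thm}

\subsubsection{Rectangular damping}
We return to the Grushin torus and drop (EGCC). Write $\bar b(y)=\frac1{2\pi}\int b(x,y)\,dx$, and write $A\asymp B$ for $C^{-1}B\le A\le CB$.

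\begin{thm}[Widely undamped case]\label{wide}
Suppose that $\Omega$ contains a horizontal circle and that $\bar b\in\cB_\alpha$ for some $\alpha\geq0$. Suppose also that
\[
\textnormal{(i)}\ \ b\asymp\bar b,\qquad\text{or}\qquad\textnormal{(ii)}\ \ b(q')\le C\big(b(q)+|q-q'|^3\big)\ \text{ for all }q,q'.
\]
Then $\RR\le Ch^{-2-\frac1{\alpha+2}}$ for small $h$, and \eqref{wave} is stable at rate $t^{-\frac{\alpha+2}{\alpha+3}}$. If $\bar b\asymp(|y|-y_0)^\alpha\mathbf 1_{|y|>y_0}$ on $[-\pi,\pi]$, with $0<y_0<\pi$, then the reverse bound holds along a sequence $h\to0$ and the rate is optimal.
\end{thm}

\begin{thm}[Narrowly undamped case]\label{narrow}
Let $\nu>0$ and $b(x,y)\asymp|y|^\nu$ for $|y|\le\pi$. Then $\RR\asymp h^{-2+\frac1{\nu+1}}$ for small $h$, and \eqref{wave} is stable at the optimal rate $t^{-\frac{\nu+1}{\nu}}$.
\end{thm}

\begin{rem}
These rates were proved in \cite[Thms. 3 and 4]{AS} for exact powers $b(y)\in W^{4,\infty}$ with $\alpha>4$ and $\nu\geq6$. Theorem \ref{wide} also shows that the unspecified loss $\delta_0(\sigma)$ of \cite[Thm. 2]{AS} can be taken equal to $\sigma/(1+2\sigma)$. Case (ii) contains every $b(x,y)$ satisfying \eqref{BH} with $\sigma\le\frac13$. It confirms, when $\Omega$ contains a horizontal circle, the expectation in \cite{AS} that the widely undamped rate depends only on $\bar b$. For the flat Laplacian and power profiles, the rate of Theorem \ref{wide} is due to Kleinhenz \cite{K19} and to Datchev and Kleinhenz \cite{DK}.
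\end{rem}

\begin{rem}
Two cases are left open: the best exponent on H-type quotients when $\kappa\geq2$ and $\alpha<\frac12$, and Theorem \ref{wide} without (i) or (ii).
\end{rem}

\subsection{Structure of the article and strategy of proof}
Section \ref{s:prelim} reduces the upper bounds to statements about quasimodes. Section \ref{s:prop} shows that their limit density is invariant under $\phi_s$. For eigenfunctions, undamped quasimodes or Schr\"odinger solutions, such invariance is known from \cite{CHT,FF,AS,AR}. Here $(h^2L-1)u$ is only known to be $o(h^{3/2})$, which is too large for those results. We test the equation against a vector field that preserves the horizontal distribution. This multiplier is local, so the damping enters only through $\int b|u||Zu|$. We bound that integral by a pointwise argument on the set where $u$ is small and $Zu$ is not.

Section \ref{s:rect} treats rectangular dampings, with positive commutators in the spirit of \cite{BS,LS} and with a single WKB test function in place of normal forms. The lower bounds are proved in Sections \ref{s:sub} and \ref{s:hor}. For Theorem \ref{lower}(b), we place the damping in thin layers around the nodal set of a standing wave, and we let the amplitude of the wave change only inside these layers. The Appendix contains two one-dimensional estimates.

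\section{Notations and preliminaries}\label{s:prelim}

\subsection{Global notations}
We put $\la=h^{-1}$, $P=L-\la^2+i\la b$ and $R=\|P^{-1}\|=h^2\RR$. Unmarked norms are $L^2$ norms, $D_y=-i\pa_y$, and from now on $\nabla v=(X_jv)_j$. We fix an even $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$.

Let $\cD^m$ denote the sums of products of at most $m$ fields $X_j$, with smooth coefficients compactly supported in the domain of a frame. Put $\|v\|_2=\|Lv\|+\|v\|$. By H\"ormander's theorem, $L$ has compact resolvent and $C^\infty(M)$ is a core. The maximal estimate of Rothschild and Stein \cite{RS} states that $\|Qv\|\lesssim\|v\|_2$ for $Q\in\cD^2$. In particular,
\begin{equation}\label{max}
\|Zv\|\le C_1\|v\|_2 .
\end{equation}

The operators $U_sv=v\circ\phi_s$ are unitary. Since $[Z,X_j]$ is horizontal, the fields $\phi_s^*X_j$ solve a linear differential system. Thus $\phi_s^*X_j=\sum_k m_{jk}(s,\cdot)X_k$ with $m$ smooth and $m(0,\cdot)=I$. Hence, for some $s_0>0$,
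\begin{equation}\label{LU}
\|[L,U_s]v\|\lesssim|s|\,\|v\|_2,\qquad|s|\le s_0 .
\end{equation}
For $b\in\cB_\alpha$, a change of variables gives
\begin{equation}\label{bU}
\|\sqrt b\,U_sv\|\lesssim\|\sqrt b\,v\|+|s|^{\alpha/2}\|v\| .
\end{equation}
Finally, for real smooth $\theta$, integration by parts gives
\begin{equation}\label{equi}
\int\theta\big(|\nabla v|^2-\la^2|v|^2\big)=\Re\lg(L-\la^2)v,\theta v\rg-\frac12\int(L\theta)|v|^2 .
\end{equation}

\subsection{Reduction to quasimodes}
Let $0<\varrho=\varrho(\la)\le\la$. The operator $P$ is Fredholm of index zero. So if the bound $R\lesssim\varrho^{-1}$ fails, there are smooth functions $u=u_\la$, along a sequence $\la\to\infty$, with
\begin{equation}\label{qm}
\|u\|=1,\qquad Pu=f,\qquad\|f\|=o(\varrho).
\end{equation}
We pass to subsequences freely. Set $g=(L-\la^2)u=f-i\la bu$. Taking the imaginary part of $\lg Pu,u\rg$, we get
\begin{equation}\label{apriori}
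\cE:=\la\|\sqrt b\,u\|^2\le\|f\|,\qquad\|g\|\lesssim\|f\|+(\la\cE)^{1/2}=o(\la).
\end{equation}
Thus $\|u\|_2\lesssim\la^2$, $\|\nabla u\|\lesssim\la$, and $u\to0$ in $L^2_{\rm loc}(\Omega)$.

\begin{lemma}\label{compact}
Assume \textnormal{(EGCC)} and \eqref{qm}. If $r=r_\la$ satisfies $\|r\|\lesssim1$ and $\|r\|_{H^1(M)}\lesssim\la$, then $\lg u,r\rg\to0$.
\end{lemma}
\begin{proof}
We have $(h^2L-1)u=o(h)$. So every semiclassical measure of $u$ on $T^*M$ is carried by $p^{-1}(1)$ and invariant under the Hamiltonian flow \cite[Ch. 5]{Zw}. It vanishes over $\Omega$, hence everywhere by (EGCC). If $\Delta$ is a Riemannian Laplacian, it follows that $\chi(\Delta/(N\la)^2)u\to0$ for each $N$. On the other hand, $\|(1-\chi(\Delta/(N\la)^2))r\|\lesssim1/N$.
\end{proof}

The next observation is standard (compare \cite{CP}), and it holds with any selfadjoint operator in place of $L-\la^2$. If $R<\infty$ and $P^*v=F$, then
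\begin{equation}\label{dual}
\la\|\sqrt b\,v\|^2\le\|F\|\|v\|\le R\|F\|^2 .
\end{equation}
By duality $\|P^{-1}\sqrt{\la b}\|\le R^{1/2}$, and we obtain:

\begin{lemma}\label{crit}
If $R<\infty$ and $(L-\la^2)v=f_0+\sqrt{\la b}\,f_1$, then
\[
\|v\|\le R\|f_0\|+R^{1/2}\big(\|f_1\|+\|\sqrt{\la b}\,v\|\big).
\]
\end{lemma}

\section{Propagation in the subelliptic regime}\label{s:prop}

\subsection{The damping term}
We begin with the interpolation inequality that determines $\gamma(\alpha)$.

\begin{lemma}\label{interp}
Let $b\in\cB_\alpha$. For all smooth $w$ and $\ell>0$,
\[
\int b|w||Zw|\lesssim\ell^{-1}\|\sqrt b\,w\|^2+\ell^{2+\alpha}\|Zw\|\|Z^2w\|+\ell^3\|\sqrt b\,Z^2w\|^2 .
\]
\end{lemma}
\begin{proof}
The set $\{|w|>\ell|Zw|\}$ contributes at most the first term. Apply Lemma \ref{sublevel} along the orbits of $Z$ and integrate over $M$. Since $Z$ is divergence-free,
\[
\int_{\{|w|\le\ell|Zw|\}}|w||Zw|\le9\ell^2\|Zw\|\|Z^2w\| .
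\]
So the part of this set where $b\le2C_b\ell^\alpha$ contributes at most the second term.

It remains to treat $S=\{b>2C_b\ell^\alpha\}$. For $q\in S$ and $|s|\le\ell$, we have $b(q)\le2C_b\,b(\phi_s(q))$. Taylor's formula
\[
\ell Zw=U_\ell w-w-\int_0^\ell(\ell-s)U_sZ^2w\,ds
\]
therefore gives $\|\sqrt b\,Zw\|_{L^2(S)}\lesssim\ell^{-1}\|\sqrt b\,w\|+\ell\|\sqrt b\,Z^2w\|$. We conclude by the Cauchy-Schwarz inequality.
\end{proof}

\begin{prop}\label{key}
Assume \textnormal{(H)}, $b\in\cB_\alpha$, and \eqref{qm} with $\varrho=\la^{-\gamma(\alpha)}$. Then $\int|g||Zu|=o(\la^2)$.
\end{prop}
\begin{proof}
We may suppose $\alpha\le\frac12$. By \eqref{max}, $\int|f||Zu|=o(\la^2)$. So we must show that $\int b|u||Zu|=o(\la)$.

\noindent$\bullet$ \textbf{Step 1: Regularization along the flow.}
Let $k=4C_1\la^2$, and define the Schwartz function $\rho$ by $\int\rho(s)e^{is\tau}ds=\chi(\tau)$. Put
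\[
\Pi=\int k\rho(ks)\chi(2s/s_0)U_s\,ds=\chi(-iZ/k)+O_{\mathcal L(L^2)}(k^{-\infty}),\qquad w=\Pi u,\qquad r=u-w .
\]
The spectral theorem gives $\|r\|\le k^{-1}\|Zr\|+O(k^{-\infty})$. By \eqref{LU} and \eqref{apriori}, $(L-\la^2)r=(1-\Pi)g-[L,\Pi]u$ is $O(\la^{1/2})$. Hence \eqref{max} gives $\|Zr\|\le2C_1\la^2\|r\|+O(\la^{1/2})$, and therefore
\[
\|Zr\|\lesssim\la^{1/2},\qquad\|r\|\lesssim\la^{-3/2}.
\]
Moving derivatives onto the kernel of $\Pi$ and using \eqref{bU}, we also have
\[
\|Z^jw\|\lesssim\la^{2j},\qquad\|\sqrt b\,Z^2w\|^2\lesssim\la^8\big(\|\sqrt b\,u\|^2+\la^{-2\alpha}\big).
\]
In particular $\int b|u||Zu|\le\int b|w||Zw|+O(\la^{1/2})$, and $\la\|\sqrt b\,w\|^2\lesssim\cE+\la^{-2}$.

\noindent$\bullet$ \textbf{Step 2: Optimization.}
Lemma \ref{interp} with $\ell=\ep\la^{-2}$ and $0<\ep\le1$ yields
\[
\la^{-1}\int b|w||Zw|\lesssim\ep^{-1}(\cE+\la^{-2})+\ep^{2+\alpha}\la^{1-2\alpha}.
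\]
For $\ep=\delta\la^{-\gamma(\alpha)}$ the right side is $\delta^{-1}o(1)+\delta^{2+\alpha}$. Let $\la\to\infty$, then $\delta\to0$.
\end{proof}

\subsection{Invariance under the vertical flow}
In this subsection we make the hypotheses of Theorem \ref{upper} and assume \eqref{qm} with $\varrho=\la^{-\gamma(\alpha)}$. Let the probability measure $\mu$ be a weak limit of $|u|^2$. Then $\mu(\Omega)=0$. Lemma \ref{compact}, applied to $r=\theta u$ with $\theta\in C_c^\infty(M\setminus\Sigma)$, shows that $\mu$ is carried by $\Sigma$. By \eqref{equi}, also $\la^{-2}|\nabla u|^2\rightharpoonup\mu$.

For a smooth real symmetric matrix $S$, compactly supported in the domain of a frame, set $Q_S=\sum S_{jk}X_jX_k$. The next lemma averages over the fast rotation generated by $J$.

\begin{lemma}\label{rot}
We have $\lg Q_{[S,J]}u,u\rg=o(\la^2)$.
\end{lemma}
\begin{proof}
By (H), $[L,X_j]=2\sum_iJ_{ji}X_iZ$ locally modulo $\cD^2$. Hence
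\begin{equation}\label{LQ}
[L,Q_S]=2Q_{[S,J]}Z+Q',\qquad Q'\in\cD^3 .
\end{equation}
Fix $\delta\in(0,1)$ and let $\tau=\delta/\la$. Then $u=Zv+r$, where
\[
v=-\int_0^\tau\Big(1-\frac s\tau\Big)U_su\,ds,\qquad r=\frac1\tau\int_0^\tau U_su\,ds .
\]
We have $\|r\|^2=\lg u,r'\rg$ with $r'=\tau^{-1}\int_0^\tau U_{-s}r\,ds$. Here $\|r'\|\le1$, $\|Zr'\|\le2/\tau$, and $\|r'\|_2\lesssim\la^2$ by \eqref{LU}. So $\|r'\|_{H^1}\lesssim_\delta\la$, and Lemma \ref{compact} gives $\|r\|\to0$. Consequently $\lg Q_{[S,J]}r,u\rg=\lg r,Q_{[S,J]}^*u\rg=o(\la^2)$.

By \eqref{LU}, $\|v\|_2\lesssim\delta\la$ and $\|(L-\la^2)v\|\lesssim\tau\|g\|+\tau^2\la^2\lesssim\delta$. Thus
\[
\lg[L,Q_S]v,u\rg=\lg Q_Sv,g\rg-\lg(L-\la^2)v,Q_S^*u\rg=O(\delta\la^2).
\]
One integration by parts gives $\lg Q'v,u\rg=O(\delta\la^2)$. By \eqref{LQ}, $\lg Q_{[S,J]}Zv,u\rg=O(\delta\la^2)$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
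It suffices to prove that $\int Za\,d\mu=0$ for all real smooth $a$. Indeed, $\mu$ is then invariant under $\phi_s$, vanishes on $\Omega$ and is carried by $\Sigma$. So (SGCC) forces $\mu=0$, a contradiction.

By linearity we may suppose that $a$ is supported in the domain of a frame. Put
\[
Y=aZ+\sum_k(J\nabla a)_kX_k .
\]
Modulo horizontal fields, $[X_j,Y]$ equals $(\nabla a+J^2\nabla a)_jZ=0$. So $[X_j,Y]=\sum_kC_{jk}X_k$ with $C$ real, smooth and compactly supported. The Jacobi identity for $X_i,X_j,Y$, read modulo horizontal fields, gives
\[
(Za)J=CJ+JC^T\qquad\text{on }\Sigma .
\]
Let $B=\frac12(C+C^T)$. Multiplying by $-J$ on the right and symmetrizing, we find $B-JBJ=(Za)I$ on $\Sigma$. The symmetric matrix $S=\frac14[J,B]$ satisfies $[S,J]=\frac12(B+JBJ)$. Therefore
\begin{equation}\label{decomp}
B=\tfrac12(Za)I+[S,J]+N,\qquad N|_\Sigma=0 .
\end{equation}
Integration by parts gives the Rellich identity
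\[
2\Re\lg g,Yu\rg=2\int B\nabla u\cdot\overline{\nabla u}-\int(\operatorname{div}Y)\big(|\nabla u|^2-\la^2|u|^2\big).
\]
The left side is $o(\la^2)$ by Proposition \ref{key} and \eqref{apriori}. The last integral is $o(\la^2)$ by \eqref{equi}. Now insert \eqref{decomp}. The term $N$ contributes $o(\la^2)$ because $\mu$ is carried by $\Sigma$. The term $[S,J]$ contributes $-\lg Q_{[S,J]}u,u\rg+O(\la)=o(\la^2)$. Hence $\int(Za)|\nabla u|^2=o(\la^2)$, that is, $\int Za\,d\mu=0$.
\end{proof}

\subsection{Quotients of H-type groups}

\begin{proof}[Proof of the upper bound in Theorem \ref{Htype}]
Assume \eqref{qm} with $\varrho=1$. Section \ref{s:prelim} applies without change. Decompose $L^2(M)$ into the joint eigenspaces $\mathcal H_\zeta=\{Zv=i\zeta v\}$, and write $\zeta=\eta\omega$ with $\eta=|\zeta|$. Functions of $\zeta$ act as Fourier multipliers and commute with the $X_j$.

\noindent$\bullet$ \textbf{Step 1: The measure.}
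Fix $K\geq1$ and let $\Psi=\chi(\eta/2\la^2)(1-\chi(\eta/K\la))$. Lemma \ref{compact} with $r=\chi^2(\eta/K\la)u$, together with $L\geq\eta$, shows that $\Psi u=u+o(1)$. Let $m\in C^\infty(\mathbb S^{\kappa-1})$ and $a\in C^\infty(M)$ be real. Then $m(\omega)\Psi$ is a sum, over dyadic $N$ with $\la\lesssim N\lesssim\la^2$, of operators $\int N^\kappa\rho_N(Ns)U_s\,ds$, where the $\rho_N$ are bounded in the Schwartz space. The same holds for $\mathcal M=\eta m\Psi$, with an extra factor $N$ in each term. Summing over $N$ and using \eqref{bU}, we get
\begin{equation}\label{Mb}
\|[a,m\Psi]\|\lesssim\la^{-1},\qquad\|\sqrt b\,\mathcal Mv\|\lesssim\la^2\|\sqrt b\,v\|+\la^{3/2}\|v\| .
\end{equation}
By the first bound, limits of $\lg a\,m(\omega)\Psi u,u\rg$ are non-negative when $a,m>0$. As in \cite{Ge}, along a subsequence they equal $\int am\,d\mu$, where $\mu$ is a probability measure on $M\times\mathbb S^{\kappa-1}$. It is independent of $K$ and vanishes over $\Omega$.

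\noindent$\bullet$ \textbf{Step 2: The multiplier.}
We compute on $\mathcal H_\zeta$, with $J=J^\omega$. There $[X_j,X_k]=i\eta J_{jk}$ and $[L,X_j]=2i\eta\sum_kJ_{jk}X_k$. The matrix $H=(X_jX_ka)$ equals $S+\frac12J^{Za}$ with $S$ symmetric. Let $Y=i\eta a+\sum(J\nabla a)_kX_k$. In $[L,Y]$ the two terms $\pm2i\eta\sum(X_ja)X_j$ cancel, and modulo $\cD^1$,
\[
[L,Y]=i\eta(La)+2\sum(HJ)_{jk}X_jX_k=Q_{[S,J]}+(\omega\cdot Za)L .
\]
For the second equality, the antisymmetric part of $HJ$ contributes $i\eta\operatorname{tr}H=-i\eta La$, and $HJ+(HJ)^T=[S,J]-(\omega\cdot Za)I$. As in \eqref{LQ}, $[L,Q_S]=2i\eta Q_{[S,J]}$ modulo $\cD^3$.

Let $A$ be the operator whose restriction to $\mathcal H_\zeta$ is $m\Psi\,(Y-(2i\eta)^{-1}Q_S)$. Since $\eta\geq K\la$ on the support of $\Psi$,
\[
\la^{-2}\lg[L,A]u,u\rg=\int m(\omega)\,\omega\cdot Za\,d\mu+O(K^{-1})+o(1).
\]
On the other hand, $\lg[L,A]u,u\rg=\lg Au,g\rg-\lg g,A^*u\rg$. We have $A=ia\mathcal M+A'$ with $\|A'u\|+\|A'^*u\|\lesssim\la$, so $A'$ contributes $o(\la^2)$. By \eqref{Mb} with $v=u$ and $v=au$, the term $ia\mathcal M$ contributes at most $C\la^2(\|f\|+\cE+\cE^{1/2})=o(\la^2)$.

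Letting $K\to\infty$, we see that $\mu$ is invariant under $(q,\omega)\mapsto(\phi_{t\omega}(q),\omega)$. This contradicts (SGCC).
\end{proof}

\section{Quasimodes for rectangular dampings}\label{s:rect}

In this section $M$ is the Grushin torus.

\subsection{Two multipliers}
Let $v$ be smooth and $G=(L-\la^2)v$. For real smooth $a(y)$, integration by parts gives
\begin{equation}\label{vert}
2\int a'V|\pa_yv|^2=\Re\lg G,2a\pa_yv+a'v\rg+\frac12\int a'''V|v|^2 .
\end{equation}

\begin{lemma}\label{horiz}
For large $\la$, we have $\|v\|\lesssim\|\sqrt Vv\|+\la^{-1}\|\sqrt V\pa_yv\|+\la^{-1}\|G\|$.
\end{lemma}
\begin{proof}
With $c(x)=\sin x$,
\[
2\int c'|\pa_xv|^2=\Re\lg G,2c\pa_xv+c'v\rg+\frac12\int c'''|v|^2+\int cV'|\pa_yv|^2 .
\]
Both $|cV'|$ and $1-c'$ are $O(V)$. Adding \eqref{equi} with $\theta=2(1-c')$, we obtain
\[
\|\pa_xv\|^2\lesssim\la^2\|\sqrt Vv\|^2+\|\sqrt V\pa_yv\|^2+\|G\|^2+\|v\|^2 .
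\]
Now use \eqref{equi} with $\theta=1$.
\end{proof}

\subsection{The widely undamped case}
In case (ii) we have $\bar b\in\cB_3$, so we may and do assume $\alpha\geq3$ there. In both cases $b\in\cB_{\min(\alpha,1/2)}$. Set
\[
\ell=\la^{-\frac1{\alpha+2}},\qquad K=\la^{1/2}/\log\la,\qquad\Pi_K=\chi(D_y/K).
\]
In case (ii), $\la K^{-3}=o(\ell)$. Moreover, the weights $\tilde b=b+K^{-3}$ and $B=\bar b+K^{-3}$ then change by at most a factor $C(1+K|q-q'|)^3$ between $q$ and $q'$. Hence every $m(D_y/K)$ with $m\in C_c^\infty$ is uniformly bounded on the $L^2$ spaces with weights $\tilde b$, $1/\tilde b$ and $B$.

\begin{lemma}\label{aver}
In case \textnormal{(ii)}, for large $\la$ and $v\in D(L)$,
\[
\int\bar b\,|\Pi_Kv|^2\lesssim\|\sqrt b\,v\|^2+K^{-3}\|v\|^2+\la^{-2}\|(L-\la^2)v\|^2 .
\]
\end{lemma}
\begin{proof}
Let $v_0=\Pi_Kv$ and $F=(-\pa_x^2-\la^2)v_0=\Pi_K(L-\la^2)v+V\pa_y^2v_0$. Fix $y$. By Duhamel's formula, $v_0(\cdot,y)$ differs on $[0,2\pi]$ from some $\psi=c_+e^{i\la x}+c_-e^{-i\la x}$ by at most $C\la^{-1}\|F(\cdot,y)\|_{L^2_x}$. Since $\tilde b$ varies by a bounded factor over a period of $\psi$, we have $B\sup|\psi|^2\lesssim\int\tilde b|\psi|^2dx$. Therefore
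\[
\int B|v_0|^2\lesssim\int\tilde b|v_0|^2+\la^{-2}\int B|F|^2\lesssim\int\tilde b|v|^2+\la^{-2}\|(L-\la^2)v\|^2+\frac{K^4}{\la^2}\int B|v_0|^2 .
\]
The last term is absorbed.
\end{proof}

We shall also need a WKB function. Let $n$ be an integer, and let $E=O(\la)$ be a real number with
\begin{equation}\label{BS}
\int_0^{2\pi}\sqrt{\la^2-EV}\,dx=2\pi n .
\end{equation}
Then $\varphi=(1-EV/\la^2)^{-1/4}\exp\big(i\int_0^x\sqrt{\la^2-EV}\big)$ is periodic. Direct differentiation gives
\begin{equation}\label{WKB}
\varphi''+(\la^2-EV)\varphi=O(E/\la^2)=O(\la^{-1}).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{wide}]
Assume \eqref{qm} with $\varrho=\ell$. Then $\|g\|^2=o(\la\ell)$, so $\|g\|=o(K)$. Choose a closed interval $I$ of positive length with $\T_x\times I\subset\Omega$, and $a\in C^\infty(\T_y)$ with $a'=1$ outside $I$.

\noindent$\bullet$ \textbf{Step 1: High vertical frequencies.}
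Since $\ell\le\la^{-\gamma(\alpha)}$, Proposition \ref{key} and \eqref{vert} give $\int a'V|\pa_yu|^2=o(\la^2)$. By \eqref{equi}, $\int_{\T\times I}|\nabla u|^2=o(\la^2)$. Hence $\|\sqrt V\pa_yu\|=o(\la)$.

Next apply \eqref{vert} to $v=(\pa_y+K)^{-1}u=\int_0^\infty e^{-Ks}U_{-s}u\,ds$. We have $\|v\|\le K^{-1}$, $\|\pa_yv\|\le1$ and $(L-\la^2)v=o(1)$. Also $\pa_yv=u-Kv\to0$ in $L^2(\T\times I)$. Thus $\|\sqrt V\pa_yv\|\to0$, which implies $\|\sqrt V(1-\Pi_K)u\|\to0$. Lemma \ref{horiz}, applied to $(1-\Pi_K)u$, now gives $u=\Pi_Ku+o(1)$.

\noindent$\bullet$ \textbf{Step 2: Two horizontal modes.}
We have $(-\pa_x^2-\la^2)\Pi_Ku=\Pi_Kg+V\pa_y^2\Pi_Ku=o(\la)$. Let $n$ be an integer nearest to $\la$. Since $|j^2-\la^2|\geq\la/2$ for integers $j\ne\pm n$, we deduce that
\begin{equation}\label{modes}
u=a_+(y)e^{inx}+a_-(y)e^{-inx}+o_{L^2}(1),
\end{equation}
and then that $n-\la\to0$. So \eqref{BS} has a solution $E=o(\la)$, and $\varphi=e^{inx}+o(1)$ uniformly.

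\noindent$\bullet$ \textbf{Step 3: Reduction to one dimension.}
Let $u^\flat=u$ in case (i), and $u^\flat=\Pi_Ku$ in case (ii). We claim that
\begin{equation}\label{flat}
(L-\la^2)u^\flat=f_0+\sqrt{\la b}\,f_1,\qquad\|f_0\|+\|f_1\|^2+\la\int\bar b\,|u^\flat|^2=o(\ell).
\end{equation}
In case (i) this is \eqref{apriori}. In case (ii), write $\Pi_K(-i\la bu)=(\la\tilde b)^{1/2}f_1$. The boundedness of $\Pi_K$ with weight $1/\tilde b$ gives $\|f_1\|^2\lesssim\cE$. Replacing $\tilde b$ by $b$ costs at most $(\la K^{-3})^{1/2}\|f_1\|=o(\ell)$, which we put into $f_0$. The last term of \eqref{flat} is controlled by Lemma \ref{aver}.

Set $w(y)=\int Vu^\flat\,\overline\varphi\,dx$. By \eqref{WKB}, \eqref{flat} and the Cauchy-Schwarz inequality in $x$,
\[
-w''-Ew=F_0+(\la\bar b)^{1/2}F_1,\qquad\|F_0\|+\|F_1\|^2+\la\int\bar b\,|w|^2=o(\ell).
\]
Proposition \ref{1D}, with Lemma \ref{crit} for the operator $-\pa_y^2-E$, gives $w\to0$. But \eqref{modes} and the Riemann-Lebesgue lemma give $w=a_+\int V\,dx+o(1)$. So $a_+\to0$. Exchanging $\varphi$ and $\overline\varphi$ gives $a_-\to0$. This contradicts $\|u\|=1$.
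\end{proof}

\subsection{The narrowly undamped case}

\begin{proof}[Proof of the upper bound in Theorem \ref{narrow}]
Let $r=\la^{-\frac1{\nu+1}}$, so that $\la b\asymp r^{-1}|y/r|^\nu$ and $r^{-1}=o(\la)$. Assume \eqref{qm} with $\varrho=r^{-1}$, and put $\varpi=(1+|y|/r)^{-\nu/2}$. By \eqref{apriori},
\begin{equation}\label{conc}
\int|y/r|^\nu|u|^2\to0,\qquad r\|\varpi g\|\to0 .
\end{equation}
We use \eqref{vert} with $a=y\chi(y/r)$. For $v=u$, the right side is $O(r\|\varpi g\|\la^2+\|g\|+r^{-2})=o(\la^2)$. By \eqref{conc} and \eqref{equi} with $\theta=1-\chi(2y/r)$, we have $\int_{|y|\geq r}|\nabla u|^2=o(\la^2)$. So $\|\sqrt V\pa_yu\|=o(\la)$.

Now take $v=\int_0^\infty e^{-s/r}U_{-s}u\,ds$. Split $u$ at $|y|=\delta r$. Young's inequality in $y$ and \eqref{conc} give $r^{-1}\|v\|\lesssim\delta^{1/2}+o(1)$ for each $\delta>0$. So $\|v\|=o(r)$, and $\pa_yv=u-v/r=u+o(1)$. Since $\varpi(y)\le(1+s/r)^{\nu/2}\varpi(y-s)$, we also have $\|\varpi(L-\la^2)v\|\lesssim r\|\varpi g\|\to0$. Hence the right side of \eqref{vert} is $o(1)$. Together with \eqref{conc}, this gives $\|\sqrt Vu\|\to0$. Lemma \ref{horiz} now contradicts $\|u\|=1$.
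\end{proof}

\section{Construction of subelliptic quasimodes}\label{s:sub}

\subsection{Gaussian beams along the vertical flow}

\begin{lemma}\label{beam}
Let $M$ and $q_0$ be as in Theorem \ref{lower}, and $n=\dim M-1$. There are coordinates $(x,z)\in\R^n\times\R$ centered at $q_0$, smooth complex functions $A,\Phi$ near $q_0$, and $c_0\in\R$, such that
\[
A\neq0,\qquad|\nabla z|\lesssim|x|,\qquad\Phi=z+O(|x|^2),\qquad\Im\Phi\asymp|x|^2,
\]
and such that $w=Ae^{ik\Phi}$, with $k=\la^2+c_0$, satisfies
\[
|(L-\la^2)w|\lesssim\big(|x|+k|x|^3+k^2|x|^5\big)|w| .
\]
\end{lemma}
\begin{proof}
On the Grushin torus take $z=y-y(q_0)$ and $\Phi=z+i\int_0^xW$. Let $A(x)$ solve $2WA'=(1-W')A$ with $A(0)=1$. Then $(L-k)w=-A''e^{ik\Phi}$, and we take $c_0=A''(0)$.

In the contact case we take $c_0=0$. Order the frame so that $[X_1,X_2]=Z+c_1X_1+c_2X_2$. Then $\operatorname{div}X_1=-c_2$ and $\operatorname{div}X_2=c_1$. So $L=T^*T-iZ$ with $T=X_1-iX_2$.

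Start from Darboux coordinates, $\vartheta=dz-\frac12(x_1dx_2-x_2dx_1)$. After a $z$-dependent linear change of $x$ of determinant one, $X_j=\pa_{x_j}$ on the axis $x=0$. Put $\zeta=x_1-ix_2$. Then $T=2\pa_{\bar\zeta}$ on the axis, $Tz=-\frac i2\zeta+O(|x|^2)$, and $Z=\pa_z+(\Lambda(z)x)\cdot\pa_x$ for some matrix $\Lambda$.

The operator $\pa_{\bar\zeta}$ maps homogeneous polynomials of degree $j$ onto those of degree $j-1$. So for any smooth $m(z)$ we can choose $P_3,P_4$, homogeneous in $x$ of degrees $3$ and $4$ with coefficients depending on $z$, such that
\[
\Phi=z+\tfrac i4\big(|\zeta|^2+m\zeta^2\big)+P_3+P_4\quad\text{satisfies}\quad T\Phi=O(|x|^4).
\]
Then $\overline T\Phi=i(\bar\zeta+m\zeta)+O(|x|^2)$ and $Z\Phi=1+Q+O(|x|^3)$. Here $Q$ is the sum of $\frac i4m'\zeta^2$ and of a quadratic form in $(\zeta,\bar\zeta)$ whose coefficients are affine in $m$. The requirement that $Q$ vanish under the substitution $\bar\zeta=-m\zeta$ is an ordinary differential equation for $m$. We solve it with $m(0)=0$. Then $Q=-(\bar\zeta+m\zeta)l$, where $l$ is linear in $x$.

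Let $A_0(z)$ solve $A_0'=2iA_0\pa_\zeta l$ with $A_0(0)=1$. Add to $A_0$ a quadratic form in $x$ to obtain $A$ with $TA=A_0l+O(|x|^2)$. We have
\[
e^{-ik\Phi}(L-k)w=k^2A\,T\Phi\,\overline T\Phi+k\big((iL\Phi-1)A-i\overline T\Phi\,TA-iT\Phi\,\overline TA\big)+LA .
\]
The coefficient of $k^2$ is $O(|x|^5)$. Since $iL\Phi=Z\Phi+O(|x|^3)$, the coefficient of $k$ is $O(|x|^3)$. Finally, on the axis $LA=-2A_0\pa_\zeta l-iA_0'=0$.
\end{proof}

Fix a small $r_0>0$ such that Lemma \ref{beam} holds on the box $\{|x|,|z|<8r_0\}$, with $\pa_z\Re\Phi\geq\frac12$ and $|\Re\Phi-z|\le r_0/4$ there. For Theorem \ref{lower} we also require $b_*=0$ on this box. With $N=k^{-n/4}$, the norms on the box satisfy
\begin{equation}\label{gauss}
\|w\|\asymp N,\qquad\||x|^jw\|\lesssim k^{-j/2}N,\qquad\|(L-\la^2)w\|\lesssim\la^{-1}N .
\end{equation}
A cutoff $\chi(|x|/r_0)$ only creates exponentially small errors.

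\subsection{Quasimodes with a smooth amplitude}

\begin{proof}[Proof of Theorem \ref{lower}\textnormal{(a)} and of the lower bounds in Theorems \ref{Htype} and \ref{narrow}]
Let $u=\chi(|x|/r_0)\chi(z/r_0)w$. Since $|\nabla z||\nabla w|\lesssim(1+k|x|^2)|w|$, \eqref{gauss} gives $\|(L-\la^2)u\|\lesssim\|u\|$. Also $b_*u=0$. So $R\gtrsim1$, which is Theorem \ref{lower}(a).

On an H-type group, in exponential coordinates centered at any point, $L=-\Delta_x-\frac14|x|^2\Delta_z$ on functions that are radial in $x$. So $w=e^{ikz_1-k|x|^2/4}$, with $k=\la^2/d$, solves $Lw=\la^2w$. The cutoff $\chi(|x|/r_0)\chi(|z|/r_0)$ gives $R\gtrsim1$ in the same way.

For Theorem \ref{narrow}, take $q_0=(0,0)$, $r=\la^{-\frac1{\nu+1}}$ and $u=\chi(x/r_0)\chi(y/r)w$. The commutator with $\chi(y/r)$ is bounded pointwise by $Cx^2(k/r+r^{-2})|w|$. Also $\la b\lesssim r^{-1}$ on the support of $u$. Hence $\|Pu\|\lesssim r^{-1}\|u\|$.
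\end{proof}

\subsection{Quasimodes trapped by a rough damping}

\begin{proof}[Proof of Theorem \ref{lower}\textnormal{(b)}]
Put $\ep=\la^{-\gamma(\alpha)}$. Then
\begin{equation}\label{eps}
\la^{-1/2}\le\ep=o(1),\qquad\la(\ep/k)^\alpha\asymp\ep^{-2}.
\end{equation}
Let $\Theta=k\Re\Phi+\arg A$ and $v=\Im w=|w|\sin\Theta$. Since $L$ is real, $\|(L-\la^2)v\|\lesssim\la^{-1}N$. Define the layers $\mathcal T_\ep=\{\dist(\Theta,\pi\Z)\le\ep\}$. As $\pa_z\Theta\asymp k$, each slice of $\mathcal T_{2\ep}$ at fixed $x$ has measure $O(\ep)$.

\noindent$\bullet$ \textbf{Step 1: The damping.}
Set
\[
b_k=\Big(\frac\ep k\Big)^{\alpha}\chi\Big(\frac{\dist(\Theta,\pi\Z)}\ep\Big)\chi\Big(\frac z{3r_0}\Big)\chi\big(k^{1/4}|x|\big)\big(1-\chi(k|x|)\big).
\]
This function is bounded by $(\ep/k)^\alpha$, and its Lipschitz constant is $O((\ep/k)^{\alpha-1})$. So it is bounded in $C^{0,\alpha}$, uniformly in $k$. It is supported in $k^{-1}\le|x|\le2k^{-1/4}$. Take $k_1$ large and $k_{j+1}=k_j^8$. The supports of the $b_{k_j}$ are disjoint, so
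\[
b=b_*+\sum_jb_{k_j}\in C^{0,\alpha}(M).
\]
From now on $k=k_j$, with $j\to\infty$.

\noindent$\bullet$ \textbf{Step 2: The quasimode.}
Let $\sigma_\ep$ be a smooth non-decreasing staircase, equal to $m\pi$ on $[m\pi+\ep,(m+1)\pi-\ep]$ for each $m\in\Z$, with $|\sigma_\ep'|\lesssim\ep^{-1}$ and $|\sigma_\ep''|\lesssim\ep^{-2}$. Put
\[
F=\chi\Big(\frac{\sigma_\ep}{kr_0}\Big),\qquad u=\chi(|x|/r_0)\,F(\Theta)\,v .
\]
Then $u$ is supported in $|z|\le3r_0$, and it equals $v$ for $|x|,|z|\le r_0/2$. Since $\pa_z\Theta\asymp k$, we have $\|u\|\asymp N$. Moreover $(L-\la^2)u=G+O_{L^2}(\la^{-1}N)$, where
\[
G=\chi(|x|/r_0)\Big(-2F'(\Theta)\nabla\Theta\cdot\nabla v+\big(F'(\Theta)L\Theta-F''(\Theta)|\nabla\Theta|^2\big)v\Big).
\]
The function $G$ is supported in $\mathcal T_\ep$, where $|v|\le\ep|w|$. We have
\[
|F'|\lesssim\frac1{k\ep},\quad|F''|\lesssim\frac1{k\ep^2},\quad|\nabla\Theta|\lesssim1+k|x|,\quad|L\Theta|\lesssim k,\quad|\nabla v|\lesssim(1+k|x|)|w| .
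\]
Hence $|G|\lesssim(1+\ep^{-1}k|x|^2)|w|$, and $\|G\|^2\lesssim\ep^{-1}N^2$.

\noindent$\bullet$ \textbf{Step 3: Conclusion.}
The part of $G$ in $|x|\le2/k$ has squared norm $O(\ep k^{-n})=O(\ep^2N^2)$. The part in $|x|\geq k^{-1/4}$ is exponentially small. On the rest of the support of $G$, we have $\la b\gtrsim\ep^{-2}$ by \eqref{eps}. Therefore
\[
(L-\la^2)u=f_0+\sqrt{\la b}\,f_1,\qquad\|f_0\|\lesssim\ep N,\qquad\|f_1\|^2\lesssim\ep N^2 .
\]
On the support of $b_k$ we have $|u|\le2\ep|w|$. So $\la\int b_k|u|^2\lesssim\ep^{-2}\cdot\ep^2\cdot\ep N^2=\ep N^2$. The earlier terms of $b$ are supported in $|x|\geq k^{-1/8}$, where $u$ is exponentially small. The later ones are supported in $|x|\le2k^{-2}$ and contribute $O(\la k^{-2n})=O(\ep N^2)$. Thus $\la\|\sqrt b\,u\|^2\lesssim\ep N^2$.

If $R<\infty$, Lemma \ref{crit} gives $1\lesssim R\ep+(R\ep)^{1/2}$. In all cases $R\gtrsim\ep^{-1}=\la^{\gamma(\alpha)}$.
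\end{proof}

\begin{rem}\label{exist}
Both control conditions hold if $M\setminus\Omega$ lies in a small enough neighborhood of $q_0$. This is clear for (SGCC). For (EGCC), take $Y=x\cdot\pa_x+2z\pa_z$, in Darboux coordinates in the contact case. Then $[X_j,Y]=\sum C_{jk}X_k$ with $C(q_0)=I$. Along a trajectory in $p^{-1}(1)$ that stays near $q_0$, we therefore have $\frac d{dt}\lg\xi,Y\rg\geq1$. On the other hand $\lg\xi,Y\rg=2z\lg\xi,Z\rg+O(1)$, and $|\frac d{dt}\lg\xi,Z\rg|\le C_2$ by (H). So the trajectory cannot remain forever in $|z|<1/(4C_2)$.
\end{rem}

\section{Construction of horizontally trapped quasimodes}\label{s:hor}

\begin{proof}[Proof of the lower bound in Theorem \ref{wide}]
We keep the notation of Section \ref{s:rect}. In case (ii) the profile of $\bar b$ forces $\alpha\geq3$. Let $E=(\pi/2y_0)^2$, and define $\la=\la_n\to\infty$ by \eqref{BS}. Let $\theta(y)$ equal $1$ for $|y|\le y_0+\ell$ and $0$ for $|y|\geq y_0+2\ell$, with $|\theta^{(j)}|\lesssim\ell^{-j}$. Put
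\[
w=\theta(y)\cos(\sqrt E\,y),\qquad G=-w''-Ew,\qquad u=\varphi(x)w(y).
\]
Then $\|u\|\asymp1$, and $(L-\la^2)u=V\varphi G+O(\la^{-1})$ by \eqref{WKB}. We have $|G^{(j)}|\lesssim\ell^{-1-j}$, and $\la\bar b\asymp\ell^{-2}$ on the support of $G$. Also $|w|\lesssim\ell$ for $|y|\geq y_0$. So
\[
\int\frac{|G|^2}{\la\bar b}\,dy+\la\int b|u|^2\lesssim\ell .
\]
Let $v=(P^*)^{-1}u$. By \eqref{dual}, $\la\|\sqrt b\,v\|^2\lesssim R$. In case (i) it follows that $|\lg V\varphi G,v\rg|\lesssim(\ell R)^{1/2}$.

In case (ii), $K\ell\geq\la^{1/4}$, so $G=\Pi_KG+O(\la^{-\infty})$. Lemma \ref{aver} and the upper bound $R\lesssim\ell^{-1}$ give $\la\int\bar b\,|\Pi_Kv|^2\lesssim R+1$. Thus in both cases
\[
\|u\|^2=\lg Pu,v\rg\lesssim(\ell R)^{1/2}+o(1),
\]
and $R\gtrsim\ell^{-1}$.
\end{proof}

\appendix
\section{One-dimensional estimates}

\begin{lemma}\label{sublevel}
Let $w$ be a complex $H^2$ function on an interval, and let $s>0$. Put
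\[
\Gamma=\frac{|w'|\,\Re(w\overline{w'})}{(|w|^2+s^2|w'|^2)^{1/2}},
\]
with $\Gamma=0$ where $w=w'=0$. Then $\Gamma$ is absolutely continuous, $|\Gamma|\le|w'|^2$, and almost everywhere
\[
\mathbf 1_{\{|w|\le s|w'|\}}|w'|^2\le3s\,\Gamma'+9s|w'||w''| .
\]
\end{lemma}
\begin{proof}
For $A,B\in\R^2$, let $N=(|A|^2+|B|^2)^{1/2}$ and $F(A,B)=|B|\,(A\cdot B)/N$. This is a $C^1$ function on $\R^4$, and
\[
|\nabla_BF|\le3|B|,\qquad B\cdot\nabla_AF=|B|\Big(\frac{|B|^2}N-\frac{(A\cdot B)^2}{N^3}\Big)\geq\frac{|B|^5}{N^3}.
\]
The last quantity is at least $|B|^2/3$ when $|A|\le|B|$. Now differentiate $\Gamma=F(w/s,w')$.
\end{proof}

The next estimate is proved in \cite{DK} for power profiles. Under the sole condition $|b'|\le Cb^{1-1/\alpha}$, the exponent obtained in \cite{K25} is $\frac1{\alpha+1}$.

\begin{prop}\label{1D}
Let $b=b(y)\in\cB_\alpha$, with $b\geq c_1>0$ almost everywhere on some interval. For large $\la$ and all $E\in\R$,
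\[
\|(-\pa_y^2-E+i\la b)^{-1}\|_{\mathcal L(L^2(\T))}\le C\la^{\frac1{\alpha+2}} .
\]
\end{prop}
\begin{proof}
Let $-w''-Ew+i\la bw=f$. If $E\le-1$, then $\|w\|\le\|f\|$. Otherwise put $m=E+2\geq1$ and $e=|w'|^2+m|w|^2$. The equation gives
\begin{equation}\label{gron}
|e'|\le3e+2\la b|w||w'|+|f|^2 .
\end{equation}
Let $\ell=\la^{-\frac1{\alpha+2}}$, so that $\la\ell^\alpha=\ell^{-2}$. For $I\subset\T$, write $\cE_I=\la\int_Ib|w|^2$.

Partition $\T$ into intervals of length between $\ell$ and $2\ell$. Call such an interval $I$ \emph{damped} if $b\geq c_1\ell^\alpha$ almost everywhere on it. Damped intervals exist, and they satisfy $\int_I|w|^2\lesssim\ell^2\cE_I$. Let $S$ be a maximal run of undamped intervals, together with the damped interval $I$ that follows it. The sets $S$ are disjoint. Since $b\in\cB_\alpha$, we have $\la b\lesssim\ell^{-2}$ on $S$.

Test the equation with $\theta^2\bar w$, where $\theta$ is a cutoff adapted to $I$, and take the real part. The integral of $e$ over the middle half of $I$ is then at most $C(\ell^{-2}+m)\int_I|w|^2+C\ell^2\int_I|f|^2$. Hence $\inf_Se\lesssim m\ell^{-1}\cE_S+\int_S|f|^2$. With $F=\la\int_Sb|w||w'|$, \eqref{gron} and Gronwall's lemma give
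\[
\sup_Se\lesssim m\ell^{-1}\cE_S+F+\int_S|f|^2 .
\]
Next apply Lemma \ref{sublevel} on $S$, with $s=\delta\ell m^{-1/4}$, and use the equation for $w''$:
\[
F\le s^{-1}\cE_S+C\ell^{-2}s^2\Big(\sup_Se+\int_S|w'||w''|\Big)\le s^{-1}\cE_S+C\delta^2\Big(\sup_Se+F+\int_S|f|^2\Big).
\]
For $\delta$ small and fixed, the last two displays give
\[
m\sup_S|w|^2\le\sup_Se\lesssim m\ell^{-1}\cE_S+\int_S|f|^2 .
\]
Summing over the sets $S$ and the damped intervals, we get $\|w\|^2\lesssim\ell^{-1}\cE_\T+\|f\|^2$. Since $\cE_\T\le\|f\|\|w\|$, the result follows.
\end{proof}

\end{document}
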